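\documentclass[letterpaper]{amsproc}
\usepackage{amssymb}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\core}{\mathrm{core}}
\newcommand{\Av}{\mathbb{A}}
\newcommand{\bnu}{\bar{\nu}}
\newcommand{\um}{\overline{m}}
\newcommand{\lm}{\underline{m}}

\begin{document}
\title[Ergodic Theorems for Convex Capacities]{Ergodic Theorems for Convex Capacities: Amenable Groups and Polynomial Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Lindenstrauss's pointwise ergodic theorem for amenable groups, and its maximal inequality, to convex capacities that are only continuous from above, a class in which averages may oscillate forever. We also show that Bourgain's polynomial ergodic theorem extends to totally monotone capacities but fails for convex ones. The first result yields a nonadditive Strong Law of Large Numbers for stationary random fields.
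\end{abstract}

\maketitle

\section{Introduction}

This paper asks which pointwise ergodic theorems survive when the invariant probability is replaced by a convex capacity. We treat two of the main ones: the theorem of Lindenstrauss \cite{Lin} for amenable groups and the theorem of Bourgain \cite{Bou} for polynomial times. The first extends, with bounds on the cluster points in place of a limit. The second does not.

The ergodic theory of capacities began with Cerreia-Vioglio, Maccheroni, and Marinacci \cite{CMM}. For a continuous invariant lower probability they proved that time averages converge almost surely and that, under ergodicity, the limit lies between two Choquet integrals. Their argument and its later developments \cite{FHLZ,FWZ,SS,WL} rest on continuity, which provides invariant probability measures to which the classical theorems apply. Continuity is a strong restriction. In the ergodic case it leaves only finitely many ergodic components \cite{FHLZ2,SS}. It also excludes an urn whose composition is partly unknown at every draw, because the frequencies of such an urn need not converge.

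We consider a countable amenable group $G$, a tempered F{\o}lner sequence $\{F_n\}$, and a $G$-invariant convex capacity $\nu$ with conjugate $\bnu$. We only ask that $\nu$ be continuous from above, as every lower envelope of probability measures is. For the averages $\Av_nf$ of $f$ over $F_n$ we prove the weak type maximal inequality (Theorem \ref{thm:max}) and the bound
\begin{equation*}
\int_\Omega \limsup_n \Av_nf\,d\bnu\leq\lim_n\int_\Omega \Av_nf\,d\bnu\leq\int_\Omega f\,d\bnu
\end{equation*}
(Theorem \ref{thm:erg}). If $\nu$ is ergodic, then almost surely all the cluster points of $\Av_nf$ lie between the lower and upper Choquet integrals of $f$. For regular capacities on compact spaces and continuous $f$, the first inequality is an equality, and the long run is described by a convex prior over ergodic measures (Theorem \ref{thm:reg}). A Strong Law of Large Numbers for random fields follows (Theorem \ref{thm:SLLN}).

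For totally monotone capacities, bounds of this kind can be read off the additive theory, and they hold along polynomial times as well (Proposition \ref{pro:tot}). For convex capacities no such general transfer is possible. The polynomial ergodic theorem fails, already for indicator functions, along every polynomial sequence in $\mathbb{Z}^k$ that is not contained in a line, and along $n^d$ in $\mathbb{Z}$ for every $d\geq10$ (Theorem \ref{thm:fail} and Corollary \ref{cor:poly}). The lower powers, including the squares, are left open.

In our setting there may be no invariant probability measure at all. The positive results rest instead on a covering lemma for concave set functions (Lemma \ref{lem:cover}). As in \cite{Lin}, it works from large scales to small ones. The removal of the part already covered, which relies on additivity, is replaced by the contraction operation of polymatroid theory.

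\section{Mathematical Preliminaries}

\subsection{Set functions}

Let $(\Omega,\mathcal{F})$ be a measurable space. A \emph{capacity} is a monotone set function $\nu:\mathcal{F}\rightarrow[0,1]$ with $\nu(\emptyset)=0$ and $\nu(\Omega)=1$. We call it

\begin{enumerate}
\item[(i)] \emph{convex} if $\nu(A\cup B)+\nu(A\cap B)\geq\nu(A)+\nu(B)$ for all $A,B$, and \emph{concave} if the reverse inequality always holds;

\item[(ii)] \emph{totally monotone} if $\nu(\bigcup_{i=1}^nA_i)\geq\sum_{\emptyset\neq I\subseteq\{1,\dots,n\}}(-1)^{|I|+1}\nu(\bigcap_{i\in I}A_i)$ for all $A_1,\dots,A_n$;

\item[(iii)] \emph{continuous from above} if $A_n\downarrow A$ implies $\nu(A_n)\rightarrow\nu(A)$, and \emph{continuous from below} if $A_n\uparrow A$ does;

\item[(iv)] \emph{regular} if $\Omega$ is compact and metrizable, $\mathcal{F}$ is its Borel $\sigma$-algebra, $\nu$ is continuous from above, and $\nu(O_n)\rightarrow\nu(O)$ for open sets $O_n\uparrow O$.
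\end{enumerate}

Regular convex capacities are those used in robust statistics by Huber and Strassen \cite{HS}.

The conjugate of $\nu$ is $\bnu(A)=1-\nu(A^c)$. The capacity $\nu$ is convex and continuous from above exactly when $\bnu$ is concave and continuous from below. In that case $\bnu$ is countably subadditive. A property holds $\nu$-a.s. if it fails only within an event $A$ with $\bnu(A)=0$.

A \emph{charge} is a finitely additive set function $R$ with values in $[0,\infty)$. Its mass is $\|R\|=R(\Omega)$. Charges are ordered setwise and carry the weak* topology, in which $\{R:R\leq\bnu\}$ is compact. The \emph{core} of $\nu$ is
\begin{equation*}
\core(\nu)=\{P:P\text{ is a charge},\ \|P\|=1,\ P\leq\bnu\}.
\end{equation*}
The term \emph{probability measure} is reserved for countably additive set functions.

\subsection{Integrals}

The Choquet integral of a measurable $f:\Omega\rightarrow[-\infty,\infty]$ against a capacity $V$ is
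\begin{equation*}
\int_\Omega f\,dV=\int_0^\infty V(f>t)\,dt-\int_{-\infty}^0\left[1-V(f>t)\right]dt,
\end{equation*}
provided one of the two terms is finite. We write $R(f)$ for the integral against a charge $R$.

Let $\nu$ be convex, and let $L^1(\bnu)$ be the space of real valued measurable $f$ with $\|f\|_1=\int_\Omega|f|\,d\bnu<\infty$. This is a seminorm. The truncation of $f$ at the levels $\pm M$ is at distance $\int_M^\infty\bnu(|f|>t)\,dt$ from $f$, so bounded functions are dense. Every charge $R\leq\bnu$ therefore extends to a linear functional on $L^1(\bnu)$ with $|R(f)|\leq\|f\|_1$. For each $f\in L^1(\bnu)$, the map $R\mapsto R(f)$ is weak* continuous on $\{R:R\leq\bnu\}$, being a uniform limit of continuous maps. Schmeidler's formula (\cite{Sch}, see also \cite[Theorem 4.7]{MM}) extends by density as well:
\begin{equation}
\int_\Omega f\,d\bnu=\max_{P\in\core(\nu)}P(f)=-\int_\Omega(-f)\,d\nu\qquad\forall f\in L^1(\bnu).
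\label{eq:sch}
\end{equation}

\section{Ergodic Theorems}

\subsection{Invariant Capacities}

From now on a countable group $G$ acts on $\Omega$ by measurable maps $\omega\mapsto g\omega$. We write $\mathcal{G}$ for the $\sigma$-algebra of events $A$ with $gA=A$ for all $g$. For a charge $R$ we set $(gR)(A)=R(g^{-1}A)$. The next definition is that of \cite{CMM}, stated for a group.

\begin{definition}
A capacity $\nu$ is invariant if $\nu(gA)=\nu(A)$ for all $g\in G$ and $A\in\mathcal{F}$. It is ergodic if $\nu(\mathcal{G})=\{0,1\}$.
\end{definition}

\begin{definition}
A sequence $\{F_n\}_{n\in\mathbb{N}}$ of nonempty finite subsets of $G$ is a F{\o}lner sequence if $|gF_n\triangle F_n|/|F_n|\rightarrow0$ for all $g\in G$. It is tempered, with constant $C$, if
\begin{equation*}
\Big|\bigcup_{k<n}F_k^{-1}F_n\Big|\leq C\,|F_n|\qquad\forall n\in\mathbb{N}.
\end{equation*}
\end{definition}

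Every amenable group has a tempered F{\o}lner sequence \cite{Lin}. The cubes of $\mathbb{Z}^d$ are one example. The symmetric groups $S_n$, inside the group of finitary permutations of $\mathbb{N}$, are another. The averages of $f$ are
\begin{equation*}
\Av_nf(\omega)=\frac{1}{|F_n|}\sum_{g\in F_n}f(g\omega).
\end{equation*}
Since the F{\o}lner condition is one-sided, $\limsup_n\Av_nf$ need not be invariant. We therefore use the $\mathcal{G}$-measurable majorant
\begin{equation*}
f^\star(\omega)=\sup_{h\in G}\,\limsup_n\Av_nf(h\omega).
\end{equation*}
Finally, $\core_G(\nu)$ is the set of invariant elements of $\core(\nu)$.

\subsection{Ergodic Theorem}

We begin with the maximal inequality, which does not need the F{\o}lner property.

\begin{theorem}
\label{thm:max}Let $\nu$ be an invariant convex capacity, continuous from above. If $\{F_n\}$ is tempered with constant $C$, then for all $f\in L^1(\bnu)$ and $\lambda>0$
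\begin{equation*}
\bnu\Big(\sup_n|\Av_nf|>\lambda\Big)\leq\frac{1+C}{\lambda}\int_\Omega|f|\,d\bnu.
\end{equation*}
\end{theorem}

In the additive case one concludes by proving convergence on a dense class of functions. Here no such class need exist, and the factor $1+C$ has to be removed from the asymptotic bound by a different argument. The outcome is our main result.

\begin{theorem}
\label{thm:erg}Let $\nu$ be an invariant convex capacity, continuous from above, and let $\{F_n\}$ be a tempered F{\o}lner sequence. Then $\core_G(\nu)\neq\emptyset$. For $f\in L^1(\bnu)$ put
\begin{equation*}
\lm(f)=\min_{P\in\core_G(\nu)}P(f)\qquad\text{and}\qquad\um(f)=\max_{P\in\core_G(\nu)}P(f).
\end{equation*}
The following hold:

\begin{enumerate}
\item $\um(f)=\lim_n\int_\Omega\Av_nf\,d\bnu\leq\int_\Omega f\,d\bnu$ and $\lm(f)=\lim_n\int_\Omega\Av_nf\,d\nu\geq\int_\Omega f\,d\nu$.

\item $\int_\Omega\limsup_n\Av_nf\,d\bnu\leq\int_\Omega f^\star\,d\bnu\leq\um(f)$.

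\item If $\nu$ is ergodic, then
\begin{equation*}
\nu\Big(\Big\{\omega:\lm(f)\leq\liminf_n\Av_nf(\omega)\leq\limsup_n\Av_nf(\omega)\leq\um(f)\Big\}\Big)=1.
\end{equation*}
\end{enumerate}
\end{theorem}

When $\nu$ is an ergodic probability measure, point 3 is Lindenstrauss's theorem. Three examples with $G=\mathbb{Z}$ and $F_n=\{1,\dots,n\}$ explain the form of the statement.

First, the limit need not exist. Let $\{\Xi_n\}_{n\in\mathbb{Z}}$ be i.i.d.\ nonempty random subsets of $\{0,1\}$, and put $\nu(A)=\mathbb{P}(\prod_n\Xi_n\subseteq A)$ on $\{0,1\}^{\mathbb{Z}}$. This is the urn of the Introduction. It satisfies all the hypotheses. If $\Xi_0=\{0,1\}$ with positive probability, the frequency of ones diverges with upper probability one.

Second, $\core_G(\nu)$ may contain no probability measure. This happens when $\mathbb{Z}$ acts on itself and $\nu(A)=0$ for all $A\neq\mathbb{Z}$.

Third, point 2 is false for lower envelopes of probability measures that are not convex. Take a random element of $\{0,1\}^{\mathbb{Z}}$ that is constant on each block $(j!,(j+1)!]$ and zero elsewhere, the blocks being independently equal to $1$ with probability $\varepsilon$. Let $\nu$ be the lower envelope of the shifts of its law, and let $f(x)=x_0$. Then $\int f\,d\bnu=\varepsilon$, but $\bnu(\limsup_n\Av_nf=1)=1$.

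\subsection{Regular Capacities}

Suppose now that $\Omega$ is compact and metrizable and that $G$ acts by homeomorphisms. Fix a tempered F{\o}lner sequence. Let $\mathcal{I}$ be the set of invariant probability measures, and let $\mathcal{S}(\mathcal{I})$ be the set of ergodic ones, with its Borel $\sigma$-algebra. Each element of $\mathcal{I}$ has the form $\nu_\pi=\int P\,d\pi(P)$ for a unique probability measure $\pi$ on $\mathcal{S}(\mathcal{I})$.

Let $\Omega_0$ be the set of points $\omega$ for which there is $P_\omega\in\mathcal{S}(\mathcal{I})$ with $\Av_nf(h\omega)\rightarrow P_\omega(f)$ for all $h\in G$ and all continuous $f$. This is an invariant Borel set, and $\omega\mapsto P_\omega$ is Borel. We define $\rho$ through its conjugate:
\begin{equation*}
\bar\rho(D)=\bnu(\{\omega\in\Omega_0:P_\omega\in D\})\qquad\text{for Borel }D\subseteq\mathcal{S}(\mathcal{I}).
\end{equation*}

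\begin{theorem}
\label{thm:reg}If $\nu$ is an invariant regular convex capacity, then $\rho$ is a convex capacity, continuous from above. Moreover:

\begin{enumerate}
\item For continuous $f$ we have $\um(f)=\int P(f)\,d\bar\rho(P)$ and, for all $t\in\mathbb{R}$,
\begin{equation*}
\bnu\Big(\limsup_n\Av_nf>t\Big)=\bnu\Big(\liminf_n\Av_nf>t\Big)=\bar\rho(\{P:P(f)>t\}).
\end{equation*}

\item For each probability measure $\pi$ on $\mathcal{S}(\mathcal{I})$, we have $\nu_\pi\in\core(\nu)$ if and only if $\pi\in\core(\rho)$.

\item If $\nu$ is ergodic, then $\nu$-a.s.\ every weak cluster point of the empirical measures $|F_n|^{-1}\sum_{g\in F_n}\delta_{g\omega}$ belongs to $\mathcal{I}\cap\core(\nu)$. For continuous $f$, each of the events $\{\lim_n\Av_nf=\um(f)\}$ and $\{\lim_n\Av_nf=\lm(f)\}$ has upper probability one.
\end{enumerate}
\end{theorem}

Thus the bounds of Theorem \ref{thm:erg} are attained. In \cite[Theorem 1]{CMM}, a continuous convex capacity whose core consists of invariant measures is represented by a convex prior on $\mathcal{S}(\mathcal{I})$. By point 2, plain invariance already gives such a prior. It represents the invariant measures in the core, and by point 1 it determines the upper distribution of long run averages.

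\subsection{Polynomial Ergodic Theorem}

In this subsection $G$ is abelian and written additively. Call a sequence $\{a_n\}$ in $G$ \emph{good} if the averages $\frac1N\sum_{n=1}^Nf(a_n\omega)$ converge almost surely for every action of $G$ that preserves a probability measure and every bounded measurable $f$. Bourgain's theorem states that polynomial sequences in $\mathbb{Z}^k$ are good (see \cite{Bou} and, for $k>1$, \cite{MT}). It was carried over to weakly mixing continuous upper probabilities in \cite{FHLZ}. Under total monotonicity, continuity from above suffices for the analogue of Theorem \ref{thm:erg}.

\begin{proposition}
\label{pro:tot}Let $\nu$ be an invariant totally monotone capacity, continuous from above. If $\{a_n\}$ is good, then for every bounded measurable $f$
\begin{equation}
\int_\Omega\limsup_N\frac1N\sum_{n=1}^Nf(a_n\omega)\,d\bnu(\omega)\leq\int_\Omega f\,d\bnu.
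\label{eq:seq}
\end{equation}
\end{proposition}

In view of Theorem \ref{thm:erg}, one might expect convexity to suffice here as well. It does not, and the obstruction is a lack of repeated differences.

\begin{definition}
A sequence $\{a_n\}$ in $G$ is almost Sidon if for every $\varepsilon>0$ there are $J\subseteq\mathbb{N}$ and $c\in\mathbb{N}$ such that:

\begin{enumerate}
\item[(a)] $|J\cap[1,N]|\geq(1-\varepsilon)N$ for all large $N$;

\item[(b)] the terms $a_n$ with $n\in J$ are distinct;

\item[(c)] each nonzero element of $G$ equals $a_n-a_{n'}$ for at most $c$ pairs $(n,n')\in J^2$.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{thm:fail}Let $\{a_n\}$ be almost Sidon and let $\varepsilon>0$. There are an action of $G$ on a standard measurable space, an invariant convex capacity $\nu$ that is continuous from above, and an event $A$ such that
\begin{equation*}
\bnu(A)\leq\varepsilon\qquad\text{and}\qquad\bnu\Big(\Big\{\omega:\limsup_N\frac1N\sum_{n=1}^N1_A(a_n\omega)\geq1-\varepsilon\Big\}\Big)=1.
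\end{equation*}
Furthermore, $\nu$ is ergodic for every infinite subgroup of $G$.
\end{theorem}

\begin{corollary}
\label{cor:poly}The conclusion of Theorem \ref{thm:fail} holds for:

\begin{enumerate}
\item every polynomial sequence in $\mathbb{Z}^k$ that is not contained in a line, such as $(n,n^2)$;

\item the sequence $n^d$ in $\mathbb{Z}$, for every integer $d\geq10$.
\end{enumerate}
\end{corollary}

These sequences are good, yet (\ref{eq:seq}) fails along them, even with any fixed constant in front of the right hand side. For the same capacity and the same event, Theorem \ref{thm:erg} shows that the frequency of $A$ along any tempered F{\o}lner sequence has upper limit at most $\varepsilon$, $\nu$-a.s.

\section{Strong Law of Large Numbers}

We now turn to random fields. Here $(\Omega,\mathcal{F})$ carries no action, and $G$ is an infinite countable amenable group with identity $e$. Let $\mathbf{f}=\{f_g\}_{g\in G}$ be a family of real random variables, viewed as a map from $\Omega$ to $\mathbb{R}^G$. The group acts on $\mathbb{R}^G$ by the shifts $(hx)_g=x_{gh}$. We put $\nu_{\mathbf{f}}(B)=\nu(\mathbf{f}^{-1}(B))$, and we let $\mathcal{T}$ be the intersection of the $\sigma$-algebras $\sigma(f_g:g\notin F)$ over all finite $F\subseteq G$.

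\begin{definition}
The field $\mathbf{f}$ is stationary if $\nu_{\mathbf{f}}(hB)=\nu_{\mathbf{f}}(B)$ for all $h\in G$ and all measurable $B$ that depend on finitely many coordinates. It is ergodic if $\nu_{\mathbf{f}}$ is ergodic.
\end{definition}

Without full continuity, the finite dimensional distributions do not determine $\nu_{\mathbf{f}}$, so stationarity need not make $\nu_{\mathbf{f}}$ invariant. The proof of Theorem \ref{thm:erg} is arranged so that this causes no difficulty.

\begin{theorem}
\label{thm:SLLN}Let $\nu$ be a convex capacity, continuous from above, and let $\{F_n\}$ be a tempered F{\o}lner sequence. Let $\mathbf{f}$ be stationary with $f_e\in L^1(\bnu)$. If $\mathbf{f}$ is ergodic, or if $\nu(\mathcal{T})=\{0,1\}$, then $\nu$-a.s.
\begin{equation*}
\int_\Omega f_e\,d\nu\leq\liminf_n\frac{1}{|F_n|}\sum_{g\in F_n}f_g\leq\limsup_n\frac{1}{|F_n|}\sum_{g\in F_n}f_g\leq\int_\Omega f_e\,d\bnu.
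\end{equation*}
\end{theorem}

We end by comparing these results with earlier ones. The Strong Law of \cite{CMM} concerns bounded sequences under a continuous convex capacity. Theorem \ref{thm:SLLN} allows integrable fields on any infinite amenable group and drops continuity from below, at the unavoidable price of the existence of the limit. On the other hand, the ergodic theorem of \cite{CMM} allows nonconvex lower probabilities and noninvertible maps, so Theorem \ref{thm:erg} does not contain it. The extension of \cite{CMM} to $\mathbb{Z}_+^d$ by Wu and Li \cite{WL} retains continuity.

Strong laws without continuity have been obtained for sequences under independence (Marinacci \cite{Mar}, Maccheroni and Marinacci \cite{MMa}, Zhang \cite{Zha}) and, for sublinear expectations, under exponential mixing (Huang, Liu, Peng, and Qu \cite{HLPQ}). We use neither assumption. Finally, maximal inequalities for Choquet integrals are known in potential theory for particular capacities on $\mathbb{R}^n$ (see \cite{COS} and its references). Theorem \ref{thm:max} uses only convexity, invariance, and continuity from above.

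\appendix

\section{Contractions and a Covering Lemma}

Let $\mathcal{A}$ be an algebra of subsets of $\Omega$. In this appendix all sets belong to $\mathcal{A}$ and all charges are defined on $\mathcal{A}$. A \emph{rank function} is a monotone concave set function $W:\mathcal{A}\rightarrow[0,\infty)$ with $W(\emptyset)=0$. Rank functions are subadditive. For each $E$, the map $A\mapsto W(A\cap E)$ is again a rank function. Its core is nonempty \cite{MM,Sch}, so there is a charge $P$ with
\begin{equation}
P\leq W,\qquad P(E^c)=0,\qquad\|P\|=W(E).
\label{eq:att}
\end{equation}

Given a charge $R$, define
\begin{equation*}
\Phi_R(A)=\inf_{B\in\mathcal{A}}\left\{W(A\cup B)+R(B^c)\right\}\qquad\text{and}\qquad W_R(A)=\Phi_R(A)-\Phi_R(\emptyset).
\end{equation*}
We call $W_R$ the \emph{contraction} of $W$ by $R$. On a finite set this is the contraction of a polymatroid by a vector (see Fujishige \cite{Fuj}). If $W$ is additive, then $W_R=(W-R)^+$. We will need the case in which $R$ is not dominated by $W$, so we prove the basic properties.

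\begin{lemma}
\label{lem:con}Let $W$ be a rank function and let $R,R'$ be charges. Then:

\begin{enumerate}
\item[(a)] $W_R$ is a rank function;

\item[(b)] $W\leq W_R+\|R\|$;

\item[(c)] if $R\leq R'$, then $W_{R'}\leq W_R$;

\item[(d)] if $R\leq W$, then $R+W_R\leq W$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} Let $R\leq R'$. For all $A,A',B,B'$, concavity and monotonicity give
\begin{equation*}
W(A\cup A'\cup B\cup B')+W((A\cap A')\cup(B\cap B'))\leq W(A\cup B)+W(A'\cup B').
\end{equation*}
We also have
\begin{align*}
R'((B\cup B')^c)+R((B\cap B')^c)&=R'((B')^c\setminus B)+R((B')^c\cap B)+R(B^c)\\
&\leq R'((B')^c)+R(B^c).
\end{align*}
Adding the two inequalities and taking the infimum over $B$ and $B'$ yields
\begin{equation*}
\Phi_{R'}(A\cup A')+\Phi_R(A\cap A')\leq\Phi_R(A)+\Phi_{R'}(A').
\end{equation*}
The choice $R'=R$ shows that $W_R$ is concave. Since $\Phi_R$ is monotone, (a) follows. The choice $A'=\emptyset$ gives (c). Next, $\Phi_R(A)\geq W(A)$ and $\Phi_R(\emptyset)\leq\|R\|$, which proves (b). If $R\leq W$, then $\Phi_R(\emptyset)=\|R\|$. Taking $B=A$ gives $\Phi_R(A)\leq W(A)+R(A^c)$, and (d) follows.\hfill$\blacksquare$

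\smallskip

Suppose now that $\mathcal{A}$ is stable under the action of $G$ and that $W$ is invariant. It follows from the definition that
\begin{equation}
W_R(g^{-1}A)=W_{gR}(A)\qquad\forall g\in G.
\label{eq:equi}
\end{equation}

\begin{lemma}
\label{lem:cover}Let $W$ be an invariant rank function, let $F_1,\dots,F_N$ be tempered with constant $C$, and let $E_1,\dots,E_N\in\mathcal{A}$. There are charges $P_1,\dots,P_N\leq W$ with $P_k(E_k^c)=0$ such that the charge
\begin{equation*}
R=\sum_{k=1}^N\frac{1}{|F_k|}\sum_{g\in F_k}gP_k
\end{equation*}
satisfies $R\leq W$ and $W(E_1\cup\dots\cup E_N)\leq(1+C)\|R\|$.
\end{lemma}

\noindent\textbf{Proof.} Put $D_j=\bigcup_{k<j}F_k^{-1}F_j$. We choose $P_N,P_{N-1},\dots,P_1$ in this order. Once the $P_j$ with $j>k$ are chosen, set
\begin{equation*}
R_k=\sum_{j>k}\frac{1}{|F_j|}\sum_{h\in F_j}hP_j\qquad\text{and}\qquad T_k=\sum_{j>k}\frac{1}{|F_j|}\sum_{h\in D_j}hP_j.
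\end{equation*}
Thus $R_N=T_N=0$ and $R_0=R$. Applying (\ref{eq:att}) to the rank function $W_{T_k}$, choose $P_k$ with
\begin{equation*}
P_k\leq W_{T_k},\qquad P_k(E_k^c)=0,\qquad\|P_k\|=W_{T_k}(E_k).
\end{equation*}
By Lemma \ref{lem:con}(c), $P_k\leq W_0=W$.

We show by backward induction that $R_k\leq W$. Assume this for some $k\geq1$, and let $g\in F_k$. For $j>k$ we have $F_j\subseteq gD_j$, and hence $R_k\leq gT_k$. By (\ref{eq:equi}) and parts (c) and (d) of Lemma \ref{lem:con},
\begin{equation*}
gP_k\leq W_{gT_k}\leq W_{R_k}\leq W-R_k.
\end{equation*}
Averaging over $g\in F_k$ gives $R_{k-1}\leq W$. In particular, $R\leq W$.

It remains to bound the union. Temperedness gives $\|T_0\|\leq C\sum_k\|P_k\|=C\|R\|$, and $T_k\leq T_0$ for all $k$. By parts (b), (a), and (c) of Lemma \ref{lem:con},
\begin{equation*}
W\Big(\bigcup_kE_k\Big)\leq\|T_0\|+\sum_kW_{T_0}(E_k)\leq C\|R\|+\sum_kW_{T_k}(E_k)=(1+C)\|R\|,
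\end{equation*}
as required.\hfill$\blacksquare$

\smallskip

We will apply the lemma with $W\leq\bnu$ and $E_k=\{\Av_kf>\lambda\}$. In that case
\begin{equation}
R(f)=\sum_kP_k(\Av_kf)\geq\lambda\sum_k\|P_k\|=\lambda\|R\|.
\label{eq:gain}
\end{equation}

\section{Proofs}

\noindent\textbf{Proof of Theorem \ref{thm:max}.} Since $|\Av_nf|\leq\Av_n|f|$, we may assume $f\geq0$. Apply Lemma \ref{lem:cover} with $W=\bnu$ and $E_k=\{\Av_kf>\lambda\}$. By (\ref{eq:gain}),
\begin{equation*}
\bnu\Big(\max_{k\leq N}\Av_kf>\lambda\Big)\leq(1+C)\|R\|\leq\frac{1+C}{\lambda}R(f)\leq\frac{1+C}{\lambda}\|f\|_1.
\end{equation*}
Now let $N\rightarrow\infty$ and use the continuity from below of $\bnu$.\hfill$\blacksquare$

\smallskip

With Theorem \ref{thm:SLLN} in mind, we prove Theorem \ref{thm:erg} under a weaker invariance hypothesis. Fix $f\in L^1(\bnu)$. We assume that $\nu$ is convex and continuous from above on $\mathcal{F}$, and that there is an algebra $\mathcal{A}\subseteq\mathcal{F}$ such that:

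\begin{enumerate}
\item[(H)] $\mathcal{A}$ is stable under $G$, it contains $\sigma(f\circ g:g\in F)$ for every finite $F\subseteq G$, and the restriction of $\nu$ to $\mathcal{A}$ is invariant.
\end{enumerate}

Charges, including the elements of $\core_G(\nu)$, are then defined on $\mathcal{A}$. They are only used to integrate functions of finitely many translates of $f$. Theorem \ref{thm:erg} is the case $\mathcal{A}=\mathcal{F}$. The next lemma removes the factor $1+C$.

\begin{lemma}
\label{lem:fill}Assume (H), and let $\{F_n\}$ be a tempered F{\o}lner sequence. Let $\lambda\in\mathbb{R}$ and $v=\bnu(f^\star>\lambda)$. If $Q\leq\bnu$ is an invariant charge with $\|Q\|\leq v$, then there is an invariant charge $R$ such that
\begin{equation*}
Q+R\leq\bnu,\qquad\|Q+R\|=v,\qquad R(f)\geq\lambda\|R\|.
\end{equation*}
\end{lemma}

\noindent\textbf{Proof.} Let $\mathcal{K}$ be the set of invariant charges $R$ with $Q+R\leq\bnu$ and $R(f)\geq\lambda\|R\|$. It is weak* compact and contains $0$, so it has an element $R$ of maximal mass. It is enough to prove that $\|Q+R\|\geq v$, since $R$ can then be scaled down.

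Suppose that $\|Q+R\|<v$. Put $E_k=\{\Av_kf>\lambda\}$ and $E=\{\limsup_k\Av_kf>\lambda\}$. Then $\{f^\star>\lambda\}=\bigcup_{h\in G}h^{-1}E$. By continuity from below, there are a finite set $H\subseteq G$ and $\delta>0$ with
\begin{equation*}
\bnu\Big(\bigcup_{h\in H}h^{-1}E\Big)>\|Q+R\|+\delta.
\end{equation*}
For each $n$ we have $E\subseteq\bigcup_{k\geq n}E_k$. Using continuity from below again, we find $N_n\geq n$ such that the set $U_n=\bigcup_{k=n}^{N_n}E_k\in\mathcal{A}$ satisfies
\begin{equation*}
\bnu\Big(\bigcup_{h\in H}h^{-1}U_n\Big)>\|Q+R\|+\delta.
\end{equation*}

Let $W$ be the contraction of $\bnu|_{\mathcal{A}}$ by $Q+R$. It is an invariant rank function by (\ref{eq:equi}). Lemma \ref{lem:con}(d) gives $Q+R+W\leq\bnu$. Lemma \ref{lem:con}(b), subadditivity, and invariance give $|H|\,W(U_n)>\delta$.

Apply Lemma \ref{lem:cover} to $W$ and to the sets $F_k,E_k$ with $n\leq k\leq N_n$. By (\ref{eq:gain}), we obtain a charge $R^n$ with
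\begin{equation}
R^n\leq W,\qquad\|R^n\|\geq\frac{\delta}{(1+C)|H|},\qquad R^n(f)\geq\lambda\|R^n\|.
\label{eq:Rn}
\end{equation}
From the form of $R^n$ and the bound $\|R^n\|\leq1$,
\begin{equation}
|(gR^n)(A)-R^n(A)|\leq\sup_{k\geq n}\frac{|gF_k\triangle F_k|}{|F_k|}\qquad\forall g\in G,\ \forall A\in\mathcal{A}.
\label{eq:almost}
\end{equation}
Let $R'$ be a weak* cluster point of $\{R^n\}$. It is invariant by (\ref{eq:almost}), and it inherits the three properties in (\ref{eq:Rn}). Hence $R+R'$ belongs to $\mathcal{K}$ and has larger mass than $R$, a contradiction.\hfill$\blacksquare$

\smallskip

\noindent\textbf{Proof of Theorem \ref{thm:erg}.} Replacing $f$ with $-f$ exchanges upper and lower quantities, so we only treat the upper ones.

\smallskip

1. By (\ref{eq:sch}), there is $P_n\in\core(\nu)$ with $P_n(\Av_nf)=\int_\Omega\Av_nf\,d\bnu$. On $\mathcal{A}$, the charge $Q_n=|F_n|^{-1}\sum_{g\in F_n}gP_n$ has mass one and is dominated by $\bnu$. Moreover, $Q_n(f)=\int_\Omega\Av_nf\,d\bnu$. As in (\ref{eq:almost}), every cluster point of $\{Q_n\}$ is invariant. Thus $\core_G(\nu)\neq\emptyset$ and $\limsup_n\int_\Omega\Av_nf\,d\bnu\leq\um(f)$. Conversely, each $P\in\core_G(\nu)$ satisfies $P(f)=P(\Av_nf)\leq\int_\Omega\Av_nf\,d\bnu$ for all $n$, and also $P(f)\leq\int_\Omega f\,d\bnu$.

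\smallskip

2. The first inequality is clear. For the second, assume first that $f\geq0$. Fix $\eta>0$ and $K\in\mathbb{N}$. For $s=1,\dots,K+1$ put $\lambda_s=(K-s)\eta$ and $v_s=\bnu(f^\star>\lambda_s)$, and put $v_0=0$. Then $v_0\leq v_1\leq\dots\leq v_{K+1}=1$.

Apply Lemma \ref{lem:fill} successively, with $\lambda=\lambda_s$ and $Q=R_1+\dots+R_{s-1}$. This gives invariant charges $R_s$ with $\|R_s\|=v_s-v_{s-1}$ and $R_s(f)\geq\lambda_s\|R_s\|$, whose sum belongs to $\core_G(\nu)$. Since $R_{K+1}(f)\geq0$, summation by parts yields
\begin{equation*}
\um(f)\geq\sum_{s=1}^K\lambda_s(v_s-v_{s-1})=\eta\sum_{j=1}^{K-1}\bnu(f^\star>j\eta)\geq\int_\eta^{K\eta}\bnu(f^\star>t)\,dt.
\end{equation*}
Letting $K\rightarrow\infty$ and then $\eta\rightarrow0$ proves the claim for $f\geq0$.

In general, let $f_M=f\vee(-M)$. The function $f_M+M$ is nonnegative and satisfies (H), and $f^\star\leq(f_M+M)^\star-M$. Therefore
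\begin{equation*}
\int_\Omega f^\star\,d\bnu\leq\um(f_M)\leq\um(f)+\|f_M-f\|_1,
\end{equation*}
and the last term tends to $0$ as $M\rightarrow\infty$.

\smallskip

3. For each $t$, the event $\{f^\star>t\}$ is invariant, so its upper probability is $0$ or $1$. If it is $1$, then $\int_\Omega f^\star\,d\bnu\geq t$. By point 2, it is therefore $0$ for every $t>\um(f)$. Continuity from below gives $\bnu(f^\star>\um(f))=0$. Apply this to $f$ and $-f$, and use the subadditivity of $\bnu$.\hfill$\blacksquare$

\smallskip

\noindent\textbf{Proof of Theorem \ref{thm:reg}.} We use two facts.

First, a probability measure $P$ belongs to $\core(\nu)$ as soon as $P(\phi)\leq\int_\Omega\phi\,d\bnu$ for all continuous $\phi$. Indeed, let $K$ be compact and let $K_n$ be its closed $1/n$-neighborhood. Taking $1_K\leq\phi\leq1_{K_n}$ gives $P(K)\leq\bnu(K_n)$, and $\bnu(K_n)\rightarrow\bnu(K)$ by regularity. The inner regularity of $P$ then gives $P\leq\bnu$.

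Second, by Lindenstrauss's theorem \cite{Lin}, each $Q\in\mathcal{S}(\mathcal{I})$ gives measure one to $\{\omega\in\Omega_0:P_\omega=Q\}$. Hence, for every probability measure $\pi$ on $\mathcal{S}(\mathcal{I})$ and every Borel $D$,
\begin{equation}
\pi(D)=\nu_\pi(\{\omega\in\Omega_0:P_\omega\in D\}).
\label{eq:dec}
\end{equation}
In particular, $\nu_\pi\leq\bnu$ implies $\pi\leq\bar\rho$.

Let $f$ be continuous, and choose $R\in\core_G(\nu)$ with $R(f)=\um(f)$. By the Riesz theorem, there is a probability measure $P$ that agrees with $R$ on continuous functions. It is invariant, and it belongs to $\core(\nu)$ by the first fact. Write $P=\nu_\pi$, so that $\pi\leq\bar\rho$. This shows that $\bar\rho(\mathcal{S}(\mathcal{I}))=1$. Concavity and continuity from below pass from $\bnu$ to $\bar\rho$.

\smallskip

1. For all $t$ we have
\begin{equation*}
\pi(\{Q:Q(f)>t\})\leq\bar\rho(\{Q:Q(f)>t\})\leq\bnu\Big(\liminf_n\Av_nf>t\Big)\leq\bnu\Big(\limsup_n\Av_nf>t\Big).
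\end{equation*}
The Choquet integral corresponding to the first term is $P(f)=\um(f)$. The one corresponding to the last term is at most $\um(f)$, by Theorem \ref{thm:erg}. All four integrals thus equal $\um(f)$, and the four functions of $t$ agree almost everywhere. They are right continuous, so they agree everywhere.

\smallskip

2. One implication follows from (\ref{eq:dec}). For the other, let $\pi'\leq\bar\rho$ be a probability measure. For continuous $\phi$, point 1 gives
\begin{equation*}
\nu_{\pi'}(\phi)=\int Q(\phi)\,d\pi'(Q)\leq\int Q(\phi)\,d\bar\rho(Q)=\um(\phi)\leq\int_\Omega\phi\,d\bnu.
\end{equation*}
By the first fact, $\nu_{\pi'}\in\core(\nu)$.

\smallskip

3. Apply point 3 of Theorem \ref{thm:erg} to a countable dense set of continuous functions. It follows that, $\nu$-a.s., each cluster point $Q$ of the empirical measures satisfies $Q(\phi)\leq\int_\Omega\phi\,d\bnu$ for all continuous $\phi$. Thus $Q\in\core(\nu)$, and $Q$ is invariant by the F{\o}lner property.

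Finally, let $f$ and $P$ be as above. Since $P\leq\bnu$, we have $P$-a.s.\ $\lim_n\Av_nf=P_\omega(f)\leq\um(f)$. The $P$-expectation of $P_\omega(f)$ is $\um(f)$, so equality holds $P$-a.s., and hence with upper probability one. The statement about $\lm(f)$ follows by considering $-f$.\hfill$\blacksquare$

\smallskip

\noindent\textbf{Proof of Proposition \ref{pro:tot}.} By uniform approximation, we may assume that $f$ takes values in a finite set $T$. Let $X=T^G$ carry the shift action, and define $\Theta:\Omega\rightarrow X$ by $\Theta(\omega)=(f(g\omega))_{g\in G}$. By Choquet's theorem \cite{Cho}, there is a unique probability measure $\mathbb{P}$ on the space of nonempty compact sets $K\subseteq X$ such that
\begin{equation*}
\mathbb{P}(\{K:K\cap D\neq\emptyset\})=\bnu(\Theta^{-1}(D))\qquad\text{for all clopen }D\subseteq X.\footnote{On each finite clopen partition, total monotonicity says that the M\"obius transform is a probability vector. These vectors are consistent under refinement, and $\mathbb{P}$ is their projective limit.}
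\end{equation*}
By uniqueness, $\mathbb{P}$ is invariant. The function $\phi(K)=\max_{x\in K}x_0$ satisfies $\mathbb{P}(\phi)=\int_\Omega f\,d\bnu$, and $x_g\leq\phi(gK)$ for all $x\in K$.

Write $\mathbb{B}_N$ for the $N$th average along $\{a_n\}$. The set of $x\in X$ with $\frac1N\sum_{n\leq N}x_{a_n}>t$ for some $N\in[M,M']$ is clopen. Therefore
\begin{equation*}
\bnu\Big(\max_{M\leq N\leq M'}\mathbb{B}_Nf>t\Big)\leq\mathbb{P}\Big(\sup_{N\geq M}\mathbb{B}_N\phi>t\Big).
\end{equation*}
Let $M'\rightarrow\infty$ and then $M\rightarrow\infty$. Since $\{a_n\}$ is good, we get $\bnu(\limsup_N\mathbb{B}_Nf>t)\leq\mathbb{P}(\lim_N\mathbb{B}_N\phi\geq t)$. Integrating in $t$ and using $\mathbb{P}(\lim_N\mathbb{B}_N\phi)=\mathbb{P}(\phi)$ gives (\ref{eq:seq}).\hfill$\blacksquare$

\smallskip

The next proof starts from an infinite invariant measure and lowers it so that all the translates of one event become small. A strictly concave cost pays for the overlaps between translates. The device is in the spirit of Hrushovski's predimension construction \cite{Hru} and of the quadratic polymatroids of Csirmaz \cite{Csi}.

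\smallskip

\noindent\textbf{Proof of Theorem \ref{thm:fail}.} Let $J$ and $c$ correspond to $\varepsilon$. Fix an integer $m\geq2$ with $2/m\leq\varepsilon$, and put $w=1/(cm^2)$. Let $\beta$ be the product measure on $\Sigma=\{0,1\}^{\mathbb{N}}$ with $\beta(\sigma_j=1)=w$ for all $j$. Let $\Omega=G\times\Sigma$, with the action $g(x,\sigma)=(g+x,\sigma)$. The product $\mu$ of counting measure and $\beta$ is invariant.

Let $j(n)$ be the least $j\geq1$ with $n\leq j!$, and define
\begin{equation*}
A=\{(a_n,\sigma):n\in J,\ \sigma_{j(n)}=1\},\qquad A_L=\bigcup_{g\in L}gA\quad\text{for }L\subseteq G.
\end{equation*}
Each section of $A$ over a point of $G$ has measure at most $w$. If $g\neq g'$, at most $c$ sections of $gA\cap g'A$ are nonempty. Hence
\begin{equation}
\mu(gA\cap g'A)\leq cw=\frac{1}{m^2}\qquad\forall g\neq g'.
\label{eq:over}
\end{equation}

For $B\in\mathcal{F}$ and $L\subseteq G$ with $|L|\leq2m$, put
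\begin{equation*}
\Gamma(B,L)=\psi(|L|)+\mu(B\setminus A_L),\qquad\text{where}\quad\psi(\ell)=\frac{2\ell}{m}-\frac{\ell^2}{2m^2}.
\end{equation*}
Define
\begin{equation*}
V(B)=\min\Big\{1,\ \inf_{|L|\leq2m}\Gamma(B,L)\Big\}.
\end{equation*}
Since $\psi(\ell)\geq\ell/m$ for $0\leq\ell\leq2m$,
\begin{equation}
\Gamma(B,L)<1\quad\Longrightarrow\quad|L|<m.
\label{eq:gap}
\end{equation}
The set function $V$ is monotone and invariant, and $0\leq V\leq\mu$. Taking $L=\{0\}$ gives $V(A)\leq\psi(1)\leq\varepsilon$. We will show that $V$ is a concave capacity, continuous from below, and that its conjugate $\nu$ has the required properties.

\smallskip

\textit{Step 1: the averages.} Let $\Sigma'$ be the set of sequences with infinitely many ones, so that $\beta(\Sigma')=1$, and let $B_0=\{0\}\times\Sigma'$. If $\omega=(0,\sigma)$ and $\sigma_j=1$, then $a_n\omega\in A$ for all $n\in J$ with $(j-1)!<n\leq j!$. For large $j$, the average at $N=j!$ is then at least $1-\varepsilon-1/j$. So the upper limit of the averages is at least $1-\varepsilon$ on $B_0$.

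Since $\mu(B_0\cap gA)\leq w$ for all $g$, we have $\Gamma(B_0,L)\geq|L|/m+1-|L|w\geq1$ for every admissible $L$. Thus $V(B_0)=1$, and in particular $V(\Omega)=1$.

\smallskip

\textit{Step 2: concavity.} We claim that, if $|L|,|L'|\leq m$, then
\begin{equation}
\Gamma(B\cup B',L\cup L')+\Gamma(B\cap B',L\cap L')\leq\Gamma(B,L)+\Gamma(B',L').
\label{eq:sub}
\end{equation}
Put $p=|L\setminus L'|$ and $q=|L'\setminus L|$. A direct computation gives
\begin{equation*}
\psi(|L\cup L'|)+\psi(|L\cap L'|)=\psi(|L|)+\psi(|L'|)-\frac{pq}{m^2}.
\end{equation*}
Let $Z=A_{L\setminus L'}\cap A_{L'\setminus L}$. By (\ref{eq:over}), $\mu(Z)\leq pq/m^2$. It thus suffices to check that
\begin{equation*}
1_{(B\cup B')\setminus A_{L\cup L'}}+1_{(B\cap B')\setminus A_{L\cap L'}}\leq1_{B\setminus A_L}+1_{B'\setminus A_{L'}}+1_Z.
\end{equation*}
Outside $A_L\cup A_{L'}$ the two sides agree. On $A_L\setminus A_{L'}$ the left side is $1_{B\cap B'}$ and the right side is $1_{B'}$, and symmetrically on $A_{L'}\setminus A_L$. On $A_L\cap A_{L'}$ the left side is at most $1$, and it vanishes unless the point lies outside $A_{L\cap L'}$. In that case the point lies in $Z$. This proves (\ref{eq:sub}).

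If $V(B)<1$ and $V(B')<1$, then by (\ref{eq:gap}) the infima defining them may be restricted to sets of size less than $m$. So (\ref{eq:sub}) gives $V(B\cup B')+V(B\cap B')\leq V(B)+V(B')$. If $V(B)=1$ or $V(B')=1$, the same inequality follows from monotonicity and $V\leq1$.

\smallskip

\textit{Step 3: continuity from below.} Let $B_n\uparrow B$ and $v=\lim_nV(B_n)$. We must show that $V(B)\leq v$, and we may assume $v<1$. Fix $0<\eta<1-v$. Choose $L_n$ with $\Gamma(B_n,L_n)\leq V(B_n)+\eta2^{-n}$, so that $|L_n|<m$, and put $M_n=L_1\cup\dots\cup L_n$. We claim that
\begin{equation*}
|M_n|<m\qquad\text{and}\qquad\Gamma(B_n,M_n)\leq V(B_n)+\eta(1-2^{-n})\qquad\forall n\in\mathbb{N}.
\end{equation*}
This holds for $n=1$. If it holds for $n$, then (\ref{eq:sub}) gives
\begin{align*}
\Gamma(B_{n+1},M_{n+1})&\leq\Gamma(B_n,M_n)+\Gamma(B_{n+1},L_{n+1})-\Gamma(B_n,M_n\cap L_{n+1})\\
&\leq V(B_{n+1})+\eta(1-2^{-n-1}),
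\end{align*}
because $\Gamma(B_n,M_n\cap L_{n+1})\geq V(B_n)$. The last bound is less than $1$, so $|M_{n+1}|<m$ by (\ref{eq:gap}). This proves the claim.

The sets $M_n$ increase and have bounded size, so they are eventually equal to some $M$. Hence $V(B)\leq\Gamma(B,M)=\lim_n\Gamma(B_n,M)\leq v+\eta$. Now let $\eta\rightarrow0$.

\smallskip

\textit{Step 4: ergodicity.} Let $H$ be an infinite subgroup and let $B$ be $H$-invariant. If $\mu(B)=0$, then $V(B)=0$. Otherwise $B\supseteq(x+H)\times D$ for some $x\in G$ and some $D$ with $\beta(D)>0$. Let $S=\{a_n:n\in J\}$ and let $L$ be finite. We claim that $(x+H)\setminus(L+S)$ is infinite.

Suppose not, and fix $Y\subseteq H$ with $|Y|=|L|+1$. Then $z+Y\subseteq L+S$ for all but finitely many $z\in x+H$. For each such $z$ there are $g\in L$ and distinct $y,y'\in Y$ with $z+y,z+y'\in g+S$. Each of the finitely many triples $(g,y,y')$ accounts for at most $c$ values of $z$. This is impossible, because $H$ is infinite.

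Since $A_L\subseteq(L+S)\times\Sigma$, the claim gives $\mu(B\setminus A_L)=\infty$ for all finite $L$. Thus $V(B)=1$.\hfill$\blacksquare$

\smallskip

\noindent\textbf{Proof of Corollary \ref{cor:poly}.} We show that the sequences are almost Sidon.

\smallskip

1. Since the sequence is not contained in a line, it has two coordinates $p,q$ whose derivatives are linearly independent. One of them, say $q$, has degree at least $2$. Let $J=\{n:n\geq n_0\}$, where $p$ and $q$ are strictly monotone on $[n_0,\infty)$. It suffices to bound, uniformly in $(h_1,h_2)$, the number of pairs of distinct $x,y\in J$ with
\begin{equation*}
p(x)-p(y)=h_1\qquad\text{and}\qquad q(x)-q(y)=h_2.
\end{equation*}
For each $(h_1,h_2)$ this number is finite, because $|q(n+1)-q(n)|\rightarrow\infty$. If the two complex curves have no common component, it is at most $\deg p\cdot\deg q$ by B\'ezout's theorem. A common component lies in the zero set of the Jacobian $p'(x)q'(y)-p'(y)q'(x)$, which is a nonzero polynomial. This zero set has finitely many components, and a common component determines $(h_1,h_2)$. So only finitely many pairs $(h_1,h_2)$ are exceptional, and the uniform bound follows.

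\smallskip

2. We use a theorem of Salberger \cite{Sal}: the surface $x_0^d+x_1^d=x_2^d+x_3^d$ in $\mathbb{P}^3$ has $O_d(B^{3/\sqrt d}(\log B)^4)$ rational points of height at most $B$ outside its lines, for $B\geq3$. On each line of this surface the four terms cancel in pairs. Hence the positive solutions that lie on lines are the trivial ones, with $\{x_0,x_1\}=\{x_2,x_3\}$.

Let $\mathcal{N}$ be the set of nontrivial solutions $\mathbf{x}$ in positive integers with greatest common divisor $1$, and let $|\mathbf{x}|=\max_ix_i$. For $d\geq10$ we have $3/\sqrt d<1$, so $\sum_{\mathbf{x}\in\mathcal{N}}|\mathbf{x}|^{-1}<\infty$. Choose $B_0$ such that the terms with $|\mathbf{x}|>B_0$ add up to at most $\varepsilon$. Let $J$ consist of the positive integers that are not divisible by $|\mathbf{x}|$ for any $\mathbf{x}\in\mathcal{N}$ with $|\mathbf{x}|>B_0$. Then $|J\cap[1,N]|\geq(1-\varepsilon)N$ for all $N$.

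Suppose that $n^d-k^d=u^d-v^d\neq0$, with $n,k,u,v\in J$ and $(u,v)\neq(n,k)$. Then $(n,v,u,k)$ is a nontrivial solution, so it is an integer multiple of some $\mathbf{x}\in\mathcal{N}$. Its largest entry lies in $J$ and is divisible by $|\mathbf{x}|$, so $|\mathbf{x}|\leq B_0$. Since $n$ and $\mathbf{x}$ determine $(u,v)$, we may take $c=1+|\{\mathbf{x}\in\mathcal{N}:|\mathbf{x}|\leq B_0\}|$.\hfill$\blacksquare$

\smallskip

\noindent\textbf{Proof of Theorem \ref{thm:SLLN}.} The capacity $\nu_{\mathbf{f}}$ on $\mathbb{R}^G$ is convex and continuous from above. Let $\phi(x)=x_e$, and let $\mathcal{A}$ be the algebra of measurable sets that depend on finitely many coordinates. By stationarity, (H) holds for $\nu_{\mathbf{f}}$, $\phi$, and $\mathcal{A}$. Moreover,
\begin{equation*}
\Av_n\phi(\mathbf{f}(\omega))=\frac{1}{|F_n|}\sum_{g\in F_n}f_g(\omega),
\end{equation*}
and the Choquet integrals of $\phi$ are those of $f_e$. If $\mathbf{f}$ is ergodic, the result follows from points 1 and 3 of Theorem \ref{thm:erg}, which were proved under (H).

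Suppose instead that $\nu(\mathcal{T})=\{0,1\}$, and let $\xi=\limsup_n|F_n|^{-1}\sum_{g\in F_n}f_g$. Points 1 and 2 give $\int_\Omega\xi\,d\bnu\leq\int_\Omega f_e\,d\bnu$. Since $G$ is infinite, $|F_n|\rightarrow\infty$, so $\xi$ is $\mathcal{T}$-measurable. Hence $\bnu(\xi>t)\in\{0,1\}$ for all $t$. As in the proof of point 3, we conclude that $\bnu(\xi>\int_\Omega f_e\,d\bnu)=0$. The lower bound follows by considering $-\mathbf{f}$.\hfill$\blacksquare$

\end{document}
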